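\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\INV}{\mathrm{INV}}
\newcommand{\MAJ}{\mathrm{MAJ}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\DEN}{\mathrm{DEN}}
\newcommand{\MAK}{\mathrm{MAK}}
\newcommand{\MAD}{\mathrm{MAD}}
\newcommand{\STAT}{\mathrm{STAT}}
\newcommand{\rMAJ}{r\text{-}\mathrm{MAJ}}
\newcommand{\rDEN}{r\text{-}\mathrm{DEN}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\mstc}{\mathrm{mstc}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\Tree}{\mathrm{Tree}}
\newcommand{\Rl}{\mathrm{Rl}}
\newcommand{\Sym}{\mathfrak{S}}
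\newcommand{\E}{\mathbb{E}}

\begin{document}
\begin{center}
{\LARGE\bf Mahonian and Euler-Mahonian statistics\\[1mm] for prescribed tail permutations: a classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
The tail permutation of a word lists its letters in the order of their last occurrences. Liu represented set partitions by the words with increasing tail permutation, and proved that eight Mahonian statistics, and four Euler-Mahonian statistics, are equidistributed on them. We determine all sets $T$ of tail permutations for which these results hold for every choice of multiplicities. In both cases the condition is that membership in $T$ depends only on the right-to-left minima. For $\INV$, $\MAJ$, $\MAJ_d$ and $\ZZ$, the condition is that it depends only on the binary search tree. More precisely, for each of the eight statistics, and also for $\rDEN$ and $\STAT$, we find all $T$ on which it is equidistributed with $\INV$. We show that equality of the means for all multiplicities already forces equality of the distributions.

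\section{Introduction}
\subsection{Mahonian and Euler-Mahonian statistics}
Fix $m\geq1$ and put $[m]=\{1,\ldots,m\}$. Throughout, $M=\{1^{k_1},\ldots,m^{k_m}\}$ is a multiset of size $n$ with all $k_x\geq1$, and $\Sym_M$ is the set of its arrangements. For a set $X$ of letters let $k(X)=\sum_{x\in X}k_x$. We write $k({>}x)$, $k({\leq}x)$, $k(a,c)$, $k(a,c]$ for such sums over intervals, and use the same notation for other vectors. Let $\chi(\cdot)$ be $1$ or $0$ according as its argument is true or false. The symbols $[n]_q$, $[n]_q!$, $\binom{n}{i}_q$ denote the usual $q$-analogs.

For $w=w_1\ldots w_n\in\Sym_M$, let $\INV(w)$ count the pairs $i<j$ with $w_i>w_j$. Let $\des(w)$ and $\MAJ(w)$ be the number and the sum of the indices $i$ with $w_i>w_{i+1}$. MacMahon \cite{Mac} proved that $\INV$ and $\MAJ$ are equidistributed on every $\Sym_M$. A statistic with this distribution is called \emph{Mahonian}, and a pair distributed as $(\des,\MAJ)$ is called \emph{Euler-Mahonian}.

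Let $d,r\geq1$. The following Mahonian statistics are due to Kadell \cite{Kad}, Rawlings \cite{Raw}, and Zeilberger and Bressoud \cite{ZB}:
\begin{align*}
\MAJ_d(w)&=\#\{(i,j):i<j<i+d,\ w_i>w_j\}+\sum_{w_i>w_{i+d}}i,\\
\rMAJ(w)&=\#\{(i,j):i<j,\ w_j<w_i<w_j+r\}+\sum_{w_i\geq w_{i+1}+r}i,\\
\ZZ(w)&=\sum_{x<y}\MAJ(w|_{xy}).
\end{align*}
Here $w|_{xy}$ is the subword formed by the letters $x$ and $y$. Both $\MAJ_1$ and $1$-$\MAJ$ equal $\MAJ$.

Let $\bar w$ be the nondecreasing rearrangement of $w$, and let $E=\{i:w_i\geq\bar w_i+r\}$. The $r$-Denert statistic (see \cite{Han91,HLY,HWY}) is
\begin{align*}
\rDEN(w)=\sum_{i\in E}\bigl(i+k(w_i-r,w_i)\bigr)&+\#\{i<j: i,j\in E,\ w_i\geq w_j\}\\
&+\#\{i<j:i,j\notin E,\ w_i>w_j\}.
\end{align*}
For $r=1$ this is Denert's statistic $\DEN$ \cite{FZ,Han94}, and then $\exc(w)=|E|$.

The Mahonian statistics $\MAK$, $\MAD$ \cite{FZ,CSZ} and $\STAT$ \cite{KV,FHV} have the form
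\begin{equation}\label{eq-pattern}
\des(w)+\sum_{j=1}^{n-1}\Bigl(\sum_{i<j}\alpha(w_j,w_{j+1},w_i)+\sum_{i>j+1}\beta(w_j,w_{j+1},w_i)\Bigr),
\end{equation}
with the following weights.
\begin{center}
\begin{tabular}{lll}
&$\alpha(x,y,z)$&$\beta(x,y,z)$\\ \hline
$\MAK$&$\chi(y<x)\chi(z\leq x)$&$\chi(z<y<x)$\\
$\MAD$&$\chi(y<z<x)+\chi(y<z\leq x)$&$\chi(y\leq z<x)$\\
$\STAT$&$0$&$\chi(y<x)-\chi(y\leq z<x)+\chi(x\leq z<y)$
\end{tabular}
\end{center}
The usual definitions are $\MAK=\mathrm{Dbot}+\mathrm{Res}$ and $\MAD=\mathrm{Dtop}-\mathrm{Dbot}+\mathrm{Res}$. They agree with (\ref{eq-pattern}), because a descent $w_jw_{j+1}=xy$ contributes $1+k({<}x)$ to $\mathrm{Dtop}$, contributes $1+k({<}y)+\#\{i<j:w_i=y\}$ to $\mathrm{Dbot}$, and contributes $\#\{i<j:y<w_i\leq x\}$ to $\mathrm{Res}$.

Finally, standardize $w$ to a permutation of $[n]$, numbering equal letters from left to right. Let $c_i(w)$ count the entries that are smaller than $i$ and lie to the right of $i$. Start with $s=0$ and, for $i=1,\ldots,n$, increase $s$ by one whenever $c_i(w)>s$. The final value is the statistic $\mstc(w)$ of Carnevale \cite{Car}, in the form given in \cite{Liu22}.

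\subsection{Set partitions and tail permutations}
The \emph{tail permutation} $\tail(w)$ is obtained from $w$ by keeping only the last occurrence of each letter. A word $w\in\Sym_M$ encodes the ordered partition of $[n]$ whose $x$th block is $\{i:w_i=x\}$, and $\tail(w)$ records the order of the block maxima. For a set $T\subseteq\Sym_m$ of permutations of $[m]$, put
\[
\Sym_M^T=\{w\in\Sym_M:\tail(w)\in T\},\qquad \Sym_M^\tau=\Sym_M^{\{\tau\}}.
\]
Set partitions correspond to $\tau=12\ldots m$.

Liu \cite{Liu22} proved three theorems about these sets. First, the statistics
\begin{equation}\label{eq-eight}
\INV,\ \MAJ,\ \MAJ_d,\ \ZZ,\ \rMAJ,\ \DEN,\ \MAK,\ \MAD
\end{equation}
are equidistributed on $\Sym_M^{12\ldots m}$. Second, so are the pairs
\begin{equation}\label{eq-four}
(\des,\MAJ),\ (\mstc,\INV),\ (\exc,\DEN),\ (\des,\MAK).
\end{equation}
Third, $\INV$, $\MAJ$, $\MAJ_d$ and $\ZZ$ are equidistributed on $\Sym_M^\tau$ whenever $\tau$ is \emph{consecutive}, which means that every set $\{\tau_1,\ldots,\tau_i\}$ is an interval.

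Recently Liu refined most of the first two theorems. Call $w_i$ a \emph{weak right-to-left minimum} if $w_i\leq w_j$ for all $j>i$.

\begin{theorem}[Liu {\cite[Theorems 2.1 and 2.2]{Liu26}}]\label{thm-Liu}
On the words in $\Sym_M$ with a given multiset of weak right-to-left minima, the statistics $\INV$, $\MAJ$, $\MAJ_d$, $\rMAJ$, $\rDEN$, $\MAK$, $\MAD$ are equidistributed. So are the pairs $(\des,\MAJ)$, $(\exc,\DEN)$, $(\des,\MAK)$.
\end{theorem}

This fails for $\ZZ$ and $\STAT$. See \cite{Liu26} for that observation and for earlier special cases, due to Bj\"orner and Wachs, Foata and Han, and Butler. For $\INV$ and $\MAJ$, Bj\"orner and Wachs \cite{BW89,BW91} studied equidistribution on the linear extensions of a labeled poset, and characterized it for natural labelings.

The theorems of \cite{Liu22,Liu26} give sufficient conditions on $T$. In this paper we find the necessary and sufficient ones.

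\section{Main results}
\subsection{Definitions and the main results}
The \emph{binary search tree} $\Tree(\tau)$ has the last letter of $\tau$ as its root. Its left and right subtrees are the trees of the subwords formed by the smaller and by the larger letters. The permutations with a given tree are those in which every vertex comes after its descendants. They form a \emph{sylvester class} \cite{HNT}.

Call $w_i$ an \emph{$r$-minimum} of a word $w$ if $w_i<w_j+r$ for all $j>i$. Let $\Rl_r(w)$ be the subword formed by the $r$-minima. An \emph{$\Rl_r$-class} is a fiber of $\Rl_r$ on $\Sym_m$. Thus an $\Rl_1$-class consists of the permutations with a given set of right-to-left minima. These minima form the leftmost branch of the tree, so every $\Rl_1$-class is a union of sylvester classes.

Below, ``for every $M$'' means for all $k_1,\ldots,k_m\geq1$. The parameters $d,r\geq1$ are arbitrary.

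\begin{theorem}\label{thm-eight}
The eight statistics (\ref{eq-eight}) are equidistributed on $\Sym_M^T$ for every $M$ if and only if $T$ is a union of $\Rl_1$-classes. For the class with set of right-to-left minima $R$, their generating function is
\begin{equation}\label{eq-R}
\prod_{x\in R}\binom{k({\leq}x)-1}{k_x-1}_q\ \prod_{x\notin R}q^{k_x}\binom{k({\leq}x)-1}{k_x}_q .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm-Euler}
The four pairs (\ref{eq-four}) are equidistributed on $\Sym_M^T$ for every $M$ if and only if $T$ is a union of $\Rl_1$-classes.
\end{theorem}

\begin{theorem}\label{thm-tree}
The statistics $\INV$, $\MAJ$, $\MAJ_d$, $\ZZ$ are equidistributed on $\Sym_M^T$ for every $M$ if and only if $T$ is a union of sylvester classes. For the class with tree $\Theta$, their generating function is
\begin{equation}\label{eq-hook}
[n]_q!\prod_{x=1}^m\frac{q^{k(H_x^+)}}{[k_x-1]_q!\,[k(H_x)]_q},
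\end{equation}
where $H_x$ consists of $x$ and its descendants in $\Theta$, and $H_x^+=\{y\in H_x:y>x\}$.
\end{theorem}

These theorems rest on the following result, which treats the statistics one at a time.

\begin{theorem}\label{thm-main}
Let $S$ be a statistic in Table \ref{table} and let $T\subseteq\Sym_m$. The following are equivalent.
\begin{itemize}
\item[(i)] $S$ and $\INV$ are equidistributed on $\Sym_M^T$ for every $M$.
\item[(ii)] $\sum_{w\in\Sym_M^T}S(w)=\sum_{w\in\Sym_M^T}\INV(w)$ for every $M$.
\item[(iii)] $T$ is a union of the classes listed for $S$ in Table \ref{table}.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
Statistic $S$&Classes&$\sigma ac\rho\leftrightarrow\sigma ca\rho$ is a move if\\ \hline
$\MAJ$, $\MAJ_d$, $\ZZ$&sylvester classes&$a<b<c$ for some $b$ in $\rho$\\
$\rMAJ$, $r\geq2$&$\Rl_r$-classes&$a<b+r\leq c$ for some $b$ in $\rho$\\
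$\rDEN$, $r\geq1$&$\Rl_r$-classes&$b+r\leq c$ for some $b$ in $\rho$\\
$\MAK$, $\MAD$&$\Rl_1$-classes&$b<c$ for some $b$ in $\rho$\\
$\STAT$&the single class $\Sym_m$&always
\end{tabular}
\caption{The classification. The last column, in which $a<c$, is used in Section \ref{sec-moves}.}\label{table}
\end{table}

A sylvester class has one element exactly when its tree is a path, that is, when that element is consecutive. The $\Rl_1$-class with set of minima $R$ has $\prod_{x\notin R}(x-1)$ elements. This gives the following corollary.

\begin{corollary}
The statistics $\INV$, $\MAJ$, $\MAJ_d$, $\ZZ$ are equidistributed on $\Sym_M^\tau$ for every $M$ if and only if $\tau$ is consecutive. The statistics (\ref{eq-eight}), or the pairs (\ref{eq-four}), are equidistributed on $\Sym_M^\tau$ for every $M$ if and only if $\tau=123\ldots m$ or $\tau=213\ldots m$.
\end{corollary}

\begin{remark}
Some of the sufficiency statements are known. On $\Rl_1$-classes, all except those for $\ZZ$ and $(\mstc,\INV)$ follow from Theorem \ref{thm-Liu}. Formula (\ref{eq-hook}) for $\INV$ and $\MAJ$ is a case of the $q$-hook length formulas of \cite{BW89}. To our knowledge the necessity statements are new. So are the results for $\MAJ_d$ and $\ZZ$ on general sylvester classes, and for $\rMAJ$ and $\rDEN$ on $\Rl_r$-classes with $r\geq2$.
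\end{remark}

\begin{remark}
The words ``for every $M$'' cannot be dropped, since $\ZZ=\INV$ when all $k_x=1$. For one $M$ and one $\tau$, Proposition \ref{prop-single} shows that the consecutivity hypothesis of \cite{Liu22} is necessary as soon as all $k_x\geq2$. We do not classify the equidistributions of two statistics neither of which is $\INV$.
\end{remark}

\begin{example}
Let $M=\{1,2^2,3\}$. On the sylvester class $\{132,312\}$ the three statistics below have generating function $q+2q^2+2q^3+q^4$. No two of them are equidistributed on $\Sym_M^{132}$.
\begin{center}
\begin{tabular}{l|ccc|ccc}
&\multicolumn{3}{c|}{$\Sym_M^{132}$}&\multicolumn{3}{c}{$\Sym_M^{312}$}\\
&1232&1322&2132&2312&3122&3212\\ \hline
$\INV$&1&2&2&3&3&4\\
$\MAJ$&3&2&4&2&1&3\\
$\ZZ$&2&1&3&4&2&3
\end{tabular}
\end{center}
\end{example}

\subsection{Structure of the paper}
Sections \ref{sec-tree} and \ref{sec-min} prove (iii)$\Rightarrow$(i) in Theorem \ref{thm-main}, together with the formulas and the ``if'' parts of Theorems \ref{thm-eight}--\ref{thm-tree}. The implication (i)$\Rightarrow$(ii) is trivial. Section \ref{sec-moves} reduces (ii)$\Rightarrow$(iii) to showing that $T$ is closed under the moves of Table \ref{table}. We show this in Section \ref{sec-first} for all statistics except $\rDEN$, and in Section \ref{sec-den} for $\rDEN$. The ``only if'' parts of Theorems \ref{thm-eight} and \ref{thm-Euler} then follow from Theorem \ref{thm-main} with $S=\MAK$, and that of Theorem \ref{thm-tree} follows with $S=\MAJ$.

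\section{Equidistribution of INV, MAJ$_d$ and Z on sylvester classes}\label{sec-tree}
The goal of this section is to prove (\ref{eq-hook}). We first write our statistics as inversion numbers with respect to a varying order. For cyclic orders this idea is due to Han \cite{Han91,Han94}.

A \emph{rule} assigns to every word $u$ a total order $\succ_u$ on $[m]$, which may depend on $M$. The statistic of the rule is
\[
S(w)=\#\{(i,j):i<j,\ w_i\succ_u w_j\text{ where }u=w_{j+1}\ldots w_n\}.
\]
The order with \emph{pivot} $t$ is $t\succ\cdots\succ1\succ m\succ\cdots\succ t+1$. For $t\geq m$ it is the natural order. If the order attached to $w_{j+1}\ldots w_n$ has pivot $t_j$ for each $j$, then
\begin{equation}\label{eq-pivot}
S(w)=\INV(w)+\sum_{j=1}^n\Bigl(j\,\chi(w_j>t_j)-\#\{i\leq j:w_i>t_j\}\Bigr).
\end{equation}

\begin{lemma}\label{lem-rules}
The following statistics come from rules.
\begin{itemize}
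\item[(a)] $\MAJ_d$ has pivots $t_j=w_{j+d}$, with $t_j=m$ if $j+d>n$.
\item[(b)] $\rMAJ$ has pivots $t_j=w_{j+1}+r-1$, with $t_n=m$.
\item[(c)] $\rDEN$ has pivots $t_j=\bar w_j+r-1$.
\item[(d)] For $\ZZ$, the order $\succ_u$ lists, from the top, the letters of $u$ in the order of their leftmost occurrences, and then the other letters in decreasing order.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), the pairs subtracted in (\ref{eq-pivot}) are the inversions whose positions differ by at least $d$. In (b), they are the inversions whose letters differ by at least $r$.

In (c), the sequence $t_j$ is nondecreasing and $E=\{j:w_j>t_j\}$. The right side of (\ref{eq-pivot}) is
\[
\sum_{j\in E}j+\sum_i\Bigl(\#\{j>i:w_j<w_i\}-\#\{j\geq i:t_j<w_i\}\Bigr).
\]
If $i\notin E$, the second set is empty and the first is disjoint from $E$. If $i\in E$, the two sets have sizes
\[
k({<}w_i)-(i-1)+\#\{j<i:w_j\geq w_i\}\quad\text{and}\quad k({\leq}w_i-r)-(i-1),
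\]
and every $j<i$ with $w_j\geq w_i$ lies in $E$. Summing over $i$ gives $\rDEN(w)$.

For (d), apply (a) with $d=1$ to $w|_{xy}$, where $x<y$. The pivot at a given position is the next letter to its right among $x$ and $y$, or $y$ if there is none. The pivot is the upper of the two letters in the resulting order, as it is in $\succ_u$.
\end{proof}

Fix a rule and a real number $q>0$. We generate a random word of $\Sym_M$ from right to left. Suppose that the suffix $u$ has been generated, and that $k'_x$ copies of each letter $x$ remain, $j$ letters in all. Choose $x$ as the next letter with probability
\[
q^{k'(\{y:\,y\succ_u x\})}\,[k'_x]_q/[j]_q .
\]
These numbers sum to $1$. The word $w$ is obtained with probability
\begin{equation}\label{eq-prob}
q^{S(w)}\,[k_1]_q!\cdots[k_m]_q!/[n]_q!.
\end{equation}
Call a set $J$ of letters \emph{intact at $u$} if it is an interval of $\succ_u$ on which $\succ_u$ agrees with the natural order. In that case, given that the next letter lies in $J$, it equals $x$ with probability
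\begin{equation}\label{eq-intact}
q^{k'(\{y\in J:\,y>x\})}\,[k'_x]_q/[k'(J)]_q ,
\end{equation}
whatever the rule is. A \emph{gap} of $u$ is a maximal interval of letters missing from $u$.

\begin{proposition}\label{prop-tree}
Suppose that every gap of every word $u$ is intact at $u$. Then the generating function of $S$ over the words $w\in\Sym_M$ with $\Tree(\tail(w))=\Theta$ is (\ref{eq-hook}). This applies to $\INV$, $\MAJ_d$ and $\ZZ$.
\end{proposition}
\begin{proof}
Put $\theta_x=q^{k(H_x^+)}[k_x]_q/[k(H_x)]_q$. Call $u$ \emph{compatible} if, when $u$ is read from right to left, each letter other than the root is met only after its parent in $\Theta$. Let $\pi(u)$ be the product of $\theta_x$ over the letters missing from $u$ if $u$ is compatible, and let $\pi(u)=0$ otherwise. We claim that generating one more letter does not change the expected value of $\pi$.

This is clear if $u$ is not compatible, so let $u$ be compatible. Its gaps are the sets $H_x$, where $x$ is a missing letter with no missing proper ancestor. If the next letter already occurs in $u$, then $\pi$ is unchanged. Given that it lies in the gap $H_x$, it equals $x$ with probability $\theta_x$, by (\ref{eq-intact}). In that case $\pi$ is divided by $\theta_x$, and otherwise $\pi$ becomes $0$. This proves the claim.

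For a complete word $w$, we have $\pi(w)=\chi(\Tree(\tail(w))=\Theta)$. So this event has probability $\prod_x\theta_x$, and (\ref{eq-prob}) gives (\ref{eq-hook}).

For $\INV$ and $\MAJ_d$, the pivot is $m$ or a letter of $u$, so it splits no gap. For $\ZZ$, the set of all missing letters is intact, and hence so is every gap.
\end{proof}

The last observation also settles the case of one $M$ and one $\tau$ for $\ZZ$. The argument below is in the spirit of the treatment of regular labelings in \cite{BW89}. Products of the form (\ref{eq-Z}) occur in the work of Bressoud and Goulden \cite{BG}, and we do not claim that formula as new.

\begin{proposition}\label{prop-single}
Fix $M$ and $\tau$. Then $\ZZ$ and $\INV$ are equidistributed on $\Sym_M^\tau$ if and only if every $\tau_j$ with $k_{\tau_j}\geq2$ is the largest or the smallest of $\tau_1,\ldots,\tau_j$. When all $k_x\geq2$, this says that $\tau$ is consecutive.
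\end{proposition}
\begin{proof}
Let $K_j=k_{\tau_1}+\cdots+k_{\tau_j}$ and $N=\sum_{i<j,\,\tau_i>\tau_j}k_{\tau_i}$. Applying (\ref{eq-intact}) to the set of missing letters gives
\begin{equation}\label{eq-Z}
\sum_{w\in\Sym_M^\tau}q^{\ZZ(w)}=q^N\prod_{j=1}^m\binom{K_j-1}{k_{\tau_j}-1}_q .
\end{equation}
Now build $w\in\Sym_M^\tau$ by inserting the copies of $\tau_1,\tau_2,\ldots$ in turn, each time putting the last copy at the right end. The last copies create $N$ inversions in all. If $\tau_j$ is the largest or smallest letter so far, its other copies contribute the $j$th factor of (\ref{eq-Z}). This proves sufficiency.

In general, each of these other copies creates between $0$ and $K_{j-1}$ inversions. Suppose that $\tau_j$ is repeated and is neither the largest nor the smallest letter so far. The value $0$ requires all smaller letters to precede all larger ones, and the value $K_{j-1}$ requires the opposite. Since the current word ends in $\tau_{j-1}$, one of these two values never occurs. Hence $\max\INV-\min\INV$ is less than $\sum_j(k_{\tau_j}-1)K_{j-1}$, which equals $\max\ZZ-\min\ZZ$ by (\ref{eq-Z}).
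\end{proof}

\section{Equidistribution on $\Rl_r$-classes}\label{sec-min}
We begin with a statement about words. For $r\geq2$ it refines the corresponding part of Theorem \ref{thm-Liu}, because $\Rl_r(w)$ determines the weak right-to-left minima of $w$.

\begin{proposition}\label{prop-Rl}
The statistics $\INV$, $\rMAJ$ and $\rDEN$ are equidistributed on the words $w\in\Sym_M$ with a given subword $\Rl_r(w)$.
\end{proposition}
\begin{proof}
Let $J(u)=\{x\in[m]:x<\min(u)+r\}$, with $J(u)=[m]$ for empty $u$. This set is intact whenever the pivot is at least $\max J(u)$. That is always the case for $\INV$ and $\rMAJ$. For $\rDEN$ and $u=w_{j+1}\ldots w_n$, it can fail only if $\bar w_j<\min(u)$. But then the remaining letters are exactly $\bar w_1,\ldots,\bar w_j$. None of them exceeds the pivot, so $\succ_u$ may be replaced by the natural order. Thus we may assume that $J(u)$ is always intact.

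Suppose that $u$ has been generated, and let $z=\Rl_r(u)$. Then $J(u)=J(z)$, and every occurrence in $u$ of a letter of $J(u)$ belongs to $z$. So $z$ determines the remaining multiplicities of the letters in $J(u)$. Generating letters outside $J(u)$ changes neither $z$ nor $J(u)$. The next letter generated in $J(u)$, if any remains, is the next $r$-minimum. By (\ref{eq-intact}), its law depends only on $z$ and is the same for the three rules. Hence so is the law of $\Rl_r(w)$, and (\ref{eq-prob}) completes the proof.
\end{proof}

If some occurrence of $x$ is an $r$-minimum of $w$, then so is the last one. The last one is an $r$-minimum of $w$ exactly when $x$ is an $r$-minimum of $\tail(w)$. Therefore
\[
\Rl_r(\tail(w))=\tail(\Rl_r(w)).
\]
So (iii)$\Rightarrow$(i) in Theorem \ref{thm-main} follows from Proposition \ref{prop-Rl} for $\rMAJ$ and $\rDEN$, and from Theorem \ref{thm-Liu} for $\MAK$ and $\MAD$. For $\MAJ_d$ and $\ZZ$ it is Proposition \ref{prop-tree}. For $\STAT$ it says only that $\STAT$ is Mahonian on $\Sym_M$ \cite{FHV}.

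An $\Rl_1$-class is a union of sylvester classes and also a union of $\Rl_r$-classes. This gives the ``if'' part of Theorem \ref{thm-eight}. To obtain (\ref{eq-R}) for $\INV$, insert the copies of $1,2,\ldots,m$ in turn. The letter $x$ belongs to $R$ exactly when the word ends in $x$ after step $x$, and the two cases give the two kinds of factors.

By Theorem \ref{thm-Liu}, the next proposition completes the ``if'' part of Theorem \ref{thm-Euler}. Its proof adapts that of \cite[Proposition 6.2]{Liu22}.

\begin{proposition}
If $T$ is an $\Rl_1$-class, then $(\mstc,\INV)$ and $(\des,\MAJ)$ are equidistributed on $\Sym_M^T$.
\end{proposition}
\begin{proof}
We use the insertion bijection $\Psi_M:\Sym_M\to\Sym_M$ of \cite[Section 6]{Liu22}. It satisfies $(\mstc,\INV)w=(\des,\MAJ)\Psi_M(w)$ \cite[Proposition 6.1]{Liu22}. It is constructed by inserting $1,\ldots,n$ in turn into the empty word, and then replacing the $k_1$ smallest entries by $1$, the next $k_2$ by $2$, and so on. The entry $i$ is inserted at the right end when $c_i(w)=0$.

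Let $R(w)$ be the set of right-to-left minima of $\tail(w)$. If $x\in R(w)$, then $c_i(w)=0$ for $i=k({\leq}x)$. So in $\Psi_M(w)$ some copy of $x$ follows all smaller letters. Thus $R(w)\subseteq R(\Psi_M(w))$. Summing the sizes of both sides over $\Sym_M$ shows that equality always holds.
\end{proof}

\section{Moves on tail permutations}\label{sec-moves}
An \emph{edge} is a pair $e=(\sigma ac\rho,\sigma ca\rho)$ of permutations of $[m]$, where $a<c$ are letters and $\sigma,\rho$ are words. Its \emph{position} is $|\sigma|+1$. It is an \emph{$S$-move} if it satisfies the condition in the last column of Table \ref{table}.

\begin{lemma}\label{lem-moves}
Any two permutations in the same class for $S$ are joined by a sequence of $S$-moves.
\end{lemma}
\begin{proof}
For $\STAT$ this is clear. A sylvester class is the set of linear extensions of its tree, so it is connected by exchanges of adjacent incomparable letters $a<c$. Their lowest common ancestor $b$ satisfies $a<b<c$ and lies to their right.

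For an $\Rl_r$-class, we transform $\tau$ into the word consisting of the letters that are not $r$-minima, in decreasing order, followed by $\Rl_r(\tau)$. The moves for $\MAK$ and $\MAD$ are those for $1$-$\DEN$, so it suffices to treat $\rMAJ$ and $\rDEN$.

Suppose that an $r$-minimum $a$ is immediately followed by a letter $c$ that is not an $r$-minimum. Some $b$ to the right of $c$ satisfies $b+r\leq c$, and we have $a<b+r$. So exchanging $a$ and $c$ is a move for both statistics, and it preserves $\Rl_r$. By repeating this we reach a word $\nu\,\Rl_r(\tau)$. All letters of $\nu$ exceed $r$, and the letter $1$ lies to the right of $\nu$.

For $\rDEN$, the choice $b=1$ allows every adjacent exchange inside $\nu$. For $\rMAJ$ with $r\geq2$, let $a$ be the smallest letter of $\nu$ and let $b=a-r+1$. Then $1\leq b<a$, so $b$ lies to the right of $\nu$. Also $a<b+r\leq c$ for every other letter $c$ of $\nu$. So $a$ can be moved to the right end of $\nu$. Now repeat the argument with the remaining letters of $\nu$.
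\end{proof}

From now on, $f$ is the indicator function of $T$, and $f(w)$ means $f(\tail(w))$. We put
\[
D=S-\INV,\qquad \Delta(e)=f(\sigma ac\rho)-f(\sigma ca\rho).
\]
Condition (ii) says that $\E[f(w)D(w)]=0$ for a uniformly random $w\in\Sym_M$. By Lemma \ref{lem-moves}, it remains to deduce that $\Delta(e)=0$ for every $S$-move $e$.

We shall take $k_x=np_x$, where $p$ is a positive rational probability vector, and let $n\to\infty$ through multiples of a common denominator. For a word $\sigma$ with distinct letters, put
\[
L_p(\sigma)=\prod_i\frac{p_{\sigma_i}}{p_{\sigma_1}+\cdots+p_{\sigma_i}} .
\]
Among the words containing $k_x$ copies of each letter $x$ of $\sigma$ and no other letters, this is the proportion with tail permutation $\sigma$.

\begin{lemma}\label{lem-indep}
As $\sigma$ ranges over the arrangements of a fixed set, the rational functions $L_p(\sigma)$ are linearly independent.
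\end{lemma}
\begin{proof}
They are positive and sum to $1$, and $L_p(\sigma)\to1$ when all the ratios $p_{\sigma_i}/p_{\sigma_{i+1}}$ tend to $0$.
\end{proof}

\section{Necessity for MAJ$_d$, $r$-MAJ, Z, MAK, MAD and STAT}\label{sec-first}
In this section $S$ is one of the six statistics in the title. We write the limit of $\E[fD]/n$ as a sum over edges, and then choose $p$ so as to isolate one edge.

\begin{lemma}\label{lem-suffix}
There are uniformly bounded numbers $g_v(x)$, indexed by words $v$ and letters $x$ and independent of $n$, such that $\sum_xp_xg_v(x)=0$ and
\begin{equation}\label{eq-suffix}
\E[D(w)\mid w\text{ ends in }u]=n\sum_{i=1}^{\ell}g_{u_{i+1}\ldots u_\ell}(u_i)+O(\ell^2)
\end{equation}
uniformly in $n$ and in the suffix $u=u_1\ldots u_\ell$. If $a<c$ do not occur in $v$, then $\delta_v=g_v(c)-g_v(a)$ is as follows.
\begin{center}
\begin{tabular}{ll}
$S$&$\delta_v$\\ \hline
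$\MAJ_d$&$\chi(a<v_d<c)$\\
$\rMAJ$&$\chi(a<v_1+r\leq c)$\\
$\MAK$&$\chi(v_1<a)\,p(a,c]+\chi(a<v_1<c)\,p({\leq}c)$\\
$\MAD$&$\chi(v_1<a)\bigl(p_a+2p(a,c)+p_c\bigr)+\chi(a<v_1<c)\bigl(2p(v_1,c)+p_c\bigr)$\\
$\ZZ$&$p(\{b\text{ in }v:a<b<c\})$\\
$\STAT$&$p(a,c]$
\end{tabular}
\end{center}
In the first four rows, $\delta_v=0$ if $v$ is too short to have the letter referred to.
\end{lemma}
\begin{proof}
For $\MAJ_d$, $\rMAJ$ and $\ZZ$, the rule of Lemma \ref{lem-rules} does not depend on $M$. Take
\[
g_v(x)=p(\{y:y\succ_vx\})-p({>}x),
\]
which has mean $0$. Given $w_{j+1}\ldots w_n$, with remaining multiplicities $k'$, the expected number of $i<j$ with $w_i\succ w_j$ is $\sum_{x<y}k'_xk'_y/j$ for every total order $\succ$. So the positions $j\leq n-\ell$ contribute $0$ to (\ref{eq-suffix}). Each of the last $\ell$ positions contributes its term of the sum, with error $O(\ell)$. For a pivot $t$ we have $g_v(x)=\chi(x>t)-p({>}t)$, so $\delta_v=\chi(a\leq t<c)$. The row for $\ZZ$ follows directly from Lemma \ref{lem-rules}(d).

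Now let $S$ be $\MAK$, $\MAD$ or $\STAT$. We may assume that $\ell\leq n/2$, since otherwise all terms of (\ref{eq-suffix}) are $O(\ell^2)$. With the weights of (\ref{eq-pattern}), put
\begin{gather*}
\alpha(x,y)=\sum_zp_z\alpha(x,y,z),\qquad \bar\alpha(y)=\sum_xp_x\alpha(x,y),\\
\lambda(z)=\sum_{x,y}p_xp_y\beta(x,y,z)-p({>}z).
\end{gather*}
Write $w=w'u$. Since $S$ is Mahonian, $D(w')$ has mean $0$. For $x\neq y$, the expected number of factors $xy$ in $w'$ is $k'_xk'_y/(n-\ell)=np_xp_y+O(\ell)$, and $\beta$ vanishes for $x=y$. The last letter of $w'$ is $x$ with probability $p_x+O(\ell/n)$. Collecting the terms of $D(w)$ that involve a position of $u$, we find that the left side of (\ref{eq-suffix}) is
\[
n\Bigl(\bar\alpha(u_1)+\sum_{i<\ell}\alpha(u_i,u_{i+1})+\sum_{i\leq\ell}\lambda(u_i)\Bigr)+O(\ell^2).
\]
Thus (\ref{eq-suffix}) holds with
\[
g_v(x)=\alpha(x,v_1)-\bar\alpha(v_1)+\bar\alpha(x)+\lambda(x),
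\]
where the first two terms are omitted if $v$ is empty.

For $\MAK$ we have $\alpha(x,y)=\chi(x>y)\,p({\leq}x)$ and
\[
\bar\alpha(z)+\lambda(z)=\sum_{x>z}p_x\,p({\leq}x)+\sum_{y>z}p_y\,p({>}y)-p({>}z)=0.
\]
For $\MAD$ we have $\alpha(x,y)=\chi(x>y)(2p(y,x)+p_x)$ and
\[
\bar\alpha(z)+\lambda(z)=p({>}z)^2+p({\leq}z)\,p({>}z)-p({>}z)=0.
\]
For $\STAT$ we have $\alpha=0$ and $\lambda(z)=\sum_{y<x}p_xp_y-p({>}z)$. In each case $g_v$ has mean $0$ and $\delta_v$ is as stated.
\end{proof}

Note that $0\leq\delta_v\leq2$. Moreover, an edge $(\sigma ac\rho,\sigma ca\rho)$ is an $S$-move exactly when $\delta_v\neq0$ for some word $v$ in the letters of $\rho$.

Now draw independent letters with law $p$ and write them from right to left, until all $m$ letters have appeared. The resulting word has tail permutation $\tau$ with probability $L_p(\tau)$. Put
\[
I_i=\{\tau_1,\ldots,\tau_i\},\qquad P_i=p(I_i),
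\]
and let $V_i$ be the word to the right of the last occurrence of $\tau_i$. Then $V_m$ is empty and $V_i=Y_i\,\tau_{i+1}V_{i+1}$ for certain words $Y_i$. Given $\tau$, the $Y_i$ are independent. The word $Y_i$ has length $s$ with probability $P_i(1-P_i)^s$, and its letters are independent with law $p$ conditioned on $[m]\setminus I_i$. In particular, the conditional law of $V_i$ depends only on $\tau_{i+1}\ldots\tau_m$.

For an edge $e$ at position $j$, with $\tau=\sigma ac\rho$, define
\[
\eta_i(e)=\E[\delta_{V_i}\mid\tau]\quad(i>j),\qquad
\omega(e)=\frac{p_1\cdots p_m}{\prod_{i\neq j}P_i}\ \sum_{i>j}\frac{\eta_i(e)}{P_i}.
\]
Thus $\omega(e)=0$ unless $e$ is an $S$-move.

\begin{lemma}\label{lem-limit}
We have $\displaystyle\lim_{n\to\infty}\frac1n\,\E[f(w)D(w)]=\sum_e\Delta(e)\,\omega(e)$.
\end{lemma}
\begin{proof}
Condition on the shortest suffix $u$ of $w$ that contains all letters. It determines $f(w)$. Its law converges to that of the random word just described, and its length exceeds $\ell$ with probability at most $\sum_x(1-p_x)^\ell$ for every $n$. By (\ref{eq-suffix}), the limit therefore exists and equals
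\[
\Lambda=\E\Bigl[f(\tau)\sum_{i}g_{u_{i+1}u_{i+2}\ldots}(u_i)\Bigr],
\]
computed with independent letters.

Let $F(v)$ be the expected value of $f(\tau)$ given that the letters drawn so far form $v$. Let $I\neq\emptyset$ be the set of letters missing from $v$. Then $F(xv)=F(v)$ for $x\notin I$, and $F(v)=\sum_{x\in I}p_xF(xv)/p(I)$. Writing $g_v(I)=\sum_{x\in I}p_xg_v(x)/p(I)$, we get
\[
\sum_xp_xF(xv)g_v(x)=\sum_{x\in I}p_x\bigl(F(xv)-F(v)\bigr)g_v(x)=\sum_{x\in I}p_xF(xv)\bigl(g_v(x)-g_v(I)\bigr).
\]
Multiply by the probability of $v$ and sum over $v$. Then summation by parts gives
\begin{align*}
\Lambda&=\E\Bigl[f(\tau)\sum_{i=1}^m\bigl(g_{V_i}(\tau_i)-g_{V_i}(I_i)\bigr)\Bigr]\\
&=\sum_\tau\sum_{j<i}f(\tau)\,L_p(\tau)\,\frac{P_j}{P_i}\,\E\bigl[g_{V_i}(\tau_{j+1})-g_{V_i}(\tau_j)\bigm|\tau\bigr].
\end{align*}
Exchanging $\tau_j$ and $\tau_{j+1}$ preserves $L_p(\tau)P_j$. For $i>j$ it also preserves $P_i$ and the law of $V_i$. Pairing the two ends of each edge gives the result.
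\end{proof}

\begin{proposition}
If $S$ and $T$ satisfy condition (ii) of Theorem \ref{thm-main}, then $\Delta(e)=0$ for every $S$-move $e$.
\end{proposition}
\begin{proof}
Suppose not. Among the $S$-moves with $\Delta\neq0$, choose $(\sigma ac\rho^0,\sigma ca\rho^0)$ with the largest position $j$. Let $B$ be the set of letters of $\rho^0$. For each arrangement $\rho$ of $B$, let $e_\rho=(\sigma ac\rho,\sigma ca\rho)$. All these edges are $S$-moves.

Fix a positive rational probability vector $y$ on $B$. (If $B$ is empty, which happens only for $\STAT$, there is nothing to fix.) For a small rational $\varepsilon>0$, let $p$ be proportional to the weights
\[
\varepsilon^{2(j-i)+1}\ \text{ on }\sigma_i\ (i<j),\qquad \varepsilon\ \text{ on }a\text{ and on }c,\qquad y_b\ \text{ on }b\in B.
\]
By Lemma \ref{lem-limit}, we have $\sum_e\Delta(e)\omega(e)=0$ for every $\varepsilon$. Edges at positions greater than $j$ contribute nothing, by the choice of $j$. We estimate the other terms as $\varepsilon\to0$.

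\smallskip
\noindent\textbf{Case 1:} $e$ has position $h\leq j$ and is not one of the $e_\rho$. We claim that $\omega(e)=O(\varepsilon^2)$. Let $I_i$ and $P_i$ refer to $e$, and let $Q_i$ be the partial sums of $p$ along $\sigma ac\rho^0$. Since $p_1\cdots p_m\leq Q_1\cdots Q_m$,
\[
\omega(e)\leq2m\,\frac{Q_h}{P_{h+1}}\prod_{i\neq h}\frac{Q_i}{P_i}.
\]
Every ratio $Q_i/P_i$ is bounded. If $h<j$, then $Q_h/P_{h+1}=O(Q_h/Q_{h+1})=O(\varepsilon^2)$. Let $h=j$. If $I_i\neq\{\sigma_1,\ldots,\sigma_i\}$ for some $i<j$, then $Q_i/P_i=O(\varepsilon^2)$. Otherwise $I_{j+1}$ meets $B$, because $e$ is not one of the $e_\rho$. Then both $Q_j/P_{j+1}$ and $Q_{j+1}/P_{j+1}$ are $O(\varepsilon)$. This proves the claim.

\smallskip
\noindent\textbf{Case 2:} $e=e_\rho$. Here
\[
\frac{p_1\cdots p_m}{P_{j+1}\prod_{i\neq j}P_i}\longrightarrow\frac14L_y(\rho),\qquad \frac{P_{j+1}}{P_i}=O(\varepsilon)\quad(i>j+1).
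\]
We define a number $\eta$ that does not depend on $\rho$. In the first four rows of Lemma \ref{lem-suffix}, $\delta_v$ is a function $\delta(b)$ of a single letter $b=v_d$ or $b=v_1$, and we put $\eta=\sum_{b\in B}y_b\delta(b)$. For $\ZZ$ and $\STAT$, let $\eta$ be the value of $\delta_v$ when the set of letters of $v$ is $B$.

Since $e_\rho$ is a move, the table in Lemma \ref{lem-suffix} shows that $\eta$ is at least a positive constant times $p_c$. Hence $\varepsilon=O(\eta)$. Also $\delta_v=O(\eta)$ uniformly over all words $v$ in the letters of $B$, so $\eta_i(e_\rho)=O(\eta)$ for all $i>j$.

For $\ZZ$ and $\STAT$ we have $\eta_{j+1}(e_\rho)=\eta$. In the other cases $P_{j+1}=O(\varepsilon)$, so with probability $1-O(\varepsilon)$ the relevant letter of $V_{j+1}$ lies in $Y_{j+1}$, where it has law $y$. Thus $\eta_{j+1}(e_\rho)=\eta\,(1+O(\varepsilon))$. It follows that
\[
\omega(e_\rho)=\eta\,\bigl(\tfrac14L_y(\rho)+o(1)\bigr).
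\]

Divide the identity $\sum_e\Delta(e)\omega(e)=0$ by $\eta$ and let $\varepsilon\to0$. We obtain $\sum_\rho\Delta(e_\rho)L_y(\rho)=0$ for all $y$. By Lemma \ref{lem-indep}, $\Delta(e_{\rho^0})=0$, a contradiction.
\end{proof}

\section{Necessity for $r$-DEN}\label{sec-den}
Let $S=\rDEN$. Its rule uses the natural order at the last $k_m$ positions, so the method of Section \ref{sec-first} gives no information. We use an exact formula instead, and compare its exponentially small terms.

For an edge $e=(\sigma ac\rho,\sigma ca\rho)$, let $I$ be the set of letters of $\sigma ac$, let $B=[m]\setminus I$, and let $A=\{x\in[m]:x\leq c-r\}$. Then $c\in I\setminus A$, and $e$ is a move exactly when $A\cap B\neq\emptyset$. We call $(A,B)$ the \emph{type} of a move. It determines $I$ and $c$.

Let $N_i(e)$ count the words in $\Sym_M^{\sigma ac\rho}$ whose last $a$ is at position $i$ and whose last $c$ is at position $i+1$. With $x_+=\max(x,0)$, put
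\[
W(e)=\sum_i i\,N_i(e)\Bigl(\bigl(k(A)-i\bigr)_+-\bigl(k({\leq}a-r)-i\bigr)_+\Bigr).
\]

\begin{lemma}\label{lem-exact}
We have $\sum_{w\in\Sym_M}f(w)D(w)=\sum_e\Delta(e)W(e)$, and $W(e)=0$ unless $e$ is a move.
\end{lemma}
\begin{proof}
The pivots $t_j=\bar w_j+r-1$ depend only on $M$. Summation by parts in (\ref{eq-pivot}) gives
\[
D(w)=\sum_{i<j}i\,\bigl(\chi(w_{i+1}>t_j)-\chi(w_i>t_j)\bigr).
\]
If $w_iw_{i+1}=ac$ with $a<c$, the terms with first index $i$ sum to $i\cdot\#\{j>i:a\leq t_j<c\}$. This cardinality is the last factor in the definition of $W(e)$. Exchanging $w_i$ and $w_{i+1}$ reverses the sign of these terms. It changes the tail permutation only if both letters are last occurrences. Pairing the words in this way gives the identity.

If $e$ is not a move, then $A\subseteq I\setminus\{c\}$. So $N_i(e)\neq0$ forces $i\geq k(A)$, and $W(e)=0$.
\end{proof}

Let $\Omega$ be the set of positive probability vectors with $p_x>p({>}x)$ for all $x$. It is nonempty, convex, and open in the simplex. For a move and $p\in\Omega$, any $b\in A\cap B$ gives
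\[
p(A)+p(B)-1=p(A\cap B)-p(I\setminus A)\geq p_b-p({>}b)>0 .
\]

\begin{lemma}\label{lem-asymp}
For a move $e$ and a rational $p\in\Omega$, we have, as $n\to\infty$,
\[
\frac{W(e)}{|\Sym_M|}\sim n\,G_{A,B}\,C_e(p),
\]
where
\[
G_{A,B}=\frac{k(A)!\,k(B)!}{n!\,(k(A)+k(B)-n)!},\qquad
C_e(p)=L_p(\sigma a)\,L_p(\rho)\,\frac{p_c\,p(I\setminus\{c\})\,p(A)}{p(I)^2}.
\]
\end{lemma}
\begin{proof}
Let $\kappa=k(I)$, and let $M_I$ and $M_B$ be the restrictions of $M$ to $I$ and $B$. A word counted by $N_i(e)$ is determined by three independent choices.

First, the positions of the letters of $I$ can be chosen in $\binom{i-1}{\kappa-2}$ ways. Second, the subword on $I$ has tail permutation $\sigma ac$ and ends in $ac$. The number of such subwords is
\[
|\Sym_{M_I}|\,L_p(\sigma ac)\,\frac{\kappa-k_c}{\kappa-1}.
\]
Third, the subword on $B$ has tail permutation $\rho$, and its last $n-i-1$ letters include every letter of $B$. Only $i<k(A)$ matters, and then $n-i-1\geq k_c\to\infty$. So there are $(1+o(1))|\Sym_{M_B}|L_p(\rho)$ choices for this subword, uniformly in $i$.

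We now use $|\Sym_M|=\binom n\kappa|\Sym_{M_I}||\Sym_{M_B}|$ and the identity
\[
\sum_i i\binom{i-1}{\kappa-2}(K-i)_+=(\kappa-1)\sum_i\binom{i}{\kappa-1}(K-i)_+=(\kappa-1)\binom{K+1}{\kappa+1}.
\]
They give
\[
\frac{W(e)}{|\Sym_M|}\sim L_p(\sigma ac)L_p(\rho)\,\frac{\kappa-k_c}{\binom n\kappa}\left(\binom{k(A)+1}{\kappa+1}-\binom{k({\leq}a-r)+1}{\kappa+1}\right).
\]
The last binomial coefficient is negligible, since $k({\leq}a-r)\leq k(A)-k_{c-r}$. Finally, $L_p(\sigma ac)=L_p(\sigma a)\,p_c/p(I)$ and $\binom{k(A)+1}{\kappa+1}/\binom n\kappa=\frac{k(A)+1}{\kappa+1}G_{A,B}$.
\end{proof}

\begin{proposition}
If $\rDEN$ and $T$ satisfy condition (ii) of Theorem \ref{thm-main}, then $\Delta(e)=0$ for every move $e$.
\end{proposition}
\begin{proof}
Call a move \emph{bad} if $\Delta(e)\neq0$, and suppose that bad moves exist. Let $\varphi(x)=x\log x$. By Stirling's formula, $\frac1n\log G_{A,B}$ tends to
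\[
\gamma_{A,B}(p)=\varphi(p(A))+\varphi(p(B))-\varphi\bigl(p(A\cap B)-p([m]\setminus(A\cup B))\bigr).
\]
This function is analytic on $\Omega$.

We claim that $\gamma_{A,B}$ determines the unordered pair $\{A,B\}$. Suppose that $\gamma_{A,B}=\gamma_{A',B'}$ on $\Omega$. Differentiate twice along a direction in the simplex in which none of the six linear forms involved is constant. Each term $\varphi(\ell)$ becomes a positive constant times $1/\ell$. By homogeneity, the resulting identity holds between rational functions. Reciprocals of pairwise nonproportional linear forms are linearly independent. The third form on each side has coefficients of both signs, whereas the other forms have coefficients $0$ and $1$. Hence $\{A,B\}=\{A',B'\}$, as claimed.

Consider the unordered pairs that come from bad moves. By the claim, on some nonempty open subset of $\Omega$ one of them, say $\{A,B\}$, has a strictly larger $\gamma$ than all the others. Take a rational $p$ in this subset. By (ii) and Lemma \ref{lem-exact}, we have $\sum_e\Delta(e)W(e)=0$. Divide by $n\,G_{A,B}|\Sym_M|$ and let $n\to\infty$. Lemma \ref{lem-asymp} gives
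\begin{equation}\label{eq-final}
\sum_{e\text{ of type }(A,B)\text{ or }(B,A)}\Delta(e)\,C_e(p)=0 .
\end{equation}
The terms are homogeneous of the same degree, so this is an identity of rational functions.

Name the sets so that some bad move has type $(A,B)$, and let $I$ and $c$ belong to this type. If $A\neq B$ and bad moves of both types exist, then $A$ and $B$ are both initial intervals, and we may assume that $B\subsetneq A$. For a move of type $(B,A)$, each factor of the denominator of $C_e$ is then $p(X)$ with $X\subseteq[m]\setminus A\subsetneq I$ or $X\subseteq A$. In neither case is $X=I$, since $c\in I\setminus A$.

Multiply (\ref{eq-final}) by $p(I)^2$ and substitute $p_c=-p(I\setminus\{c\})$. The terms of the second type, if there are any, vanish. In the terms of type $(A,B)$, the factors $L_p(\sigma a)$, $L_p(\rho)$ and $p(A)$ do not involve $p_c$. After cancelling $-p(I\setminus\{c\})^2p(A)$, we are left with
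\[
\sum_{e\text{ of type }(A,B)}\Delta(e)\,L_p(\sigma a)\,L_p(\rho)=0 .
\]
Here $\sigma a$ is an arrangement of $I\setminus\{c\}$, the word $\rho$ is an arrangement of $B$, and together they determine $e$. Applying Lemma \ref{lem-indep} to these two disjoint sets of variables gives $\Delta(e)=0$ for every move of type $(A,B)$. This is a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm-main}, and with it the proofs of Theorems \ref{thm-eight}--\ref{thm-tree}.

\end{document}
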